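\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage[hidelinks]{hyperref}

\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sumsets with one large summand: a short proof]{A short proof of the correspondence for sumsets with one large summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be subsets of a discrete abelian group $\Gamma$, with $A$ measured by an extreme invariant mean and $B$ by an invariant mean or an FS-mean. Griesmer \cite{Gri25} showed that $A+B$ is controlled by a sumset in the Bohr compactification of $\Gamma$. This sharpens theorems of Jin and of Bergelson, Furstenberg, and Weiss.

We give a short, self-contained proof of Griesmer's theorem in its full generality. Instead of constructing a convolution of $A$ with $B$, we use the correlation of $A$ with the complement of $A+B$, a scalar function which vanishes on $B$. The proof needs no ergodic theorem, no spectral measures, and no description of the eigenfunctions of translation. It also shows that the set corresponding to $B$ may be taken compact.
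\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Sumsets in discrete groups and in compact groups}

Throughout, $\Gamma$ is a discrete abelian group, possibly uncountable. For $A,B\subseteq\Gamma$ we consider the \emph{sumset} $A+B:=\{a+b:a\in A,\ b\in B\}$. In a compact abelian group, the sum of two sets of positive Haar measure has an interior point, by the Steinhaus lemma. Theorem \ref{th:Main} transfers facts of this kind to $\Gamma$.

\subsection{Means}
A \emph{mean} is a positive linear functional $m$ on $\ell^\infty(\Gamma)$ with $m(1)=1$. We abbreviate $m(1_A)$ to $m(A)$, and $A\subset_m B$ stands for $m(A\setminus B)=0$. Translates of functions are written $f_t(x):=f(x-t)$. A mean is \emph{invariant} if $m(f_t)=m(f)$ for all $f$ and $t$. An \emph{extreme} invariant mean is an extreme point of the convex set of invariant means.

\subsection{Bohr compactification}
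The \emph{Bohr compactification} $b\Gamma$ is the compact Hausdorff abelian group which contains $\Gamma$ as a dense subgroup and to which every character $\chi\in\widehat\Gamma$ extends continuously. Its Haar probability measure is denoted $\mu$. We use the same letter for a continuous function on $b\Gamma$ and for its restriction to $\Gamma$. An $F_\sigma$ subset of $b\Gamma$ is a countable union of compact sets, so the sum of two such sets is again $F_\sigma$.

\subsection{Main Theorem}
The following is Theorem 1.5 of \cite{Gri25}.

\begin{theorem}[Griesmer]\label{th:Main}
Suppose that $\nu$ is an extreme invariant mean, $\eta$ is an invariant mean, and $A,B\subseteq\Gamma$. Then there exist $F_\sigma$ sets $\tilde A,\tilde B\subseteq b\Gamma$ with $\mu(\tilde A)\geq\nu(A)$, $\mu(\tilde B)\geq\eta(B)$, and
\begin{equation}\label{eq:Main}
\nu(A+B)\geq\mu(\tilde A+\tilde B),
\end{equation}
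which also have the following properties.
\begin{enumerate}
\item\label{item:Compact} For compact $V\subseteq b\Gamma$,
\[
\mu(\tilde A\cap V)\geq\nu(A\cap V)\quad\text{and}\quad\mu(\tilde B\cap V)\geq\eta(B\cap V).
\]
\item\label{item:Clopen} For clopen $V\subseteq b\Gamma$,
\begin{align*}
\mu(\tilde A\cap V)=0&\iff\nu(A\cap V)=0,\\
\mu(\tilde B\cap V)=0&\iff\eta(B\cap V)=0.
\end{align*}
\item\label{item:Contained} For compact $V\subseteq\tilde A+\tilde B$, we have $V\cap\Gamma\subset_\nu A+B$.
\end{enumerate}
\end{theorem}

Theorem 3.17 of \cite{Gri25} allows $\eta$ to be any FS-mean. Both versions are contained in Theorem \ref{th:General}, which is proved in \S\S\ref{sec:Measures}--\ref{sec:Correlation}.

\subsection{Sumset phenomena}
For $A,B\subseteq\mathbb Z$ of positive upper Banach density, Jin \cite{Jin02} showed that $A+B$ is piecewise syndetic, and Bergelson, Furstenberg, and Weiss \cite{BFW06} showed that it is piecewise Bohr. Extensions to other countable groups appear in \cite{BBF10,BF15}, and to sparse $B$ in \cite{Gri12}. Beiglb\"ock \cite{Bei11} gave short proofs of the first two results using ultrafilters, but these do not produce a sumset in a compact group. For countable amenable groups, Bj\"orklund and Fish \cite{BF19} pass to compact groups by way of ergodic theory. The only earlier proof we know of Theorem \ref{th:Main} itself is the one in \cite{Gri25}.

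\subsection{Connection to previous work}
The proof in \cite{Gri25} defines a convolution of $1_A$ and $1_B$ as a weak integral in a Hilbert space $L^2(\nu)$ and expands it in eigenvectors of translation. It identifies the result with a convolution on $b\Gamma$, and then finds a sumset inside a level set of the latter.

We set $C:=\Gamma\setminus(A+B)$ and consider
\[
\phi(t):=\nu((A+t)\cap C),
\]
which vanishes on $B$. The Fourier coefficients of $\phi$ can be read off from the definition of an extreme point. They agree with those of the analogous correlation $\psi$ on $b\Gamma$, and it follows that $\psi$ vanishes on the support of the measure which $B$ induces on $b\Gamma$. This support is our $\tilde B$. The earlier argument is thereby simplified in four ways.
\begin{enumerate}
\item The vector-valued convolution and its expansion \cite[\S5]{Gri25} are not needed.
\item Extremality is applied only to bounded functions on $\Gamma$. We do not truncate elements of $L^2(\nu)$ or determine the eigenspaces of translation \cite[\S6]{Gri25}.
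\item We do not use the weak ergodic theorem, the Bochner--Herglotz theorem, multiplication actions, or Wiener's lemma \cite[\S9]{Gri25}. One application of the spectral theorem for compact operators takes their place.
\item The passage through level sets \cite[\S\S7--8]{Gri25} is not needed. Both (\ref{eq:Main}) and part \ref{item:Contained} of the theorem follow from the single equation (\ref{eq:Null}).
\end{enumerate}

Several ingredients are borrowed. From \cite{Gri25} we take the use of extremality as a substitute for Fubini's theorem, and the use of an approximate identity to select points of density. The measures of \S\ref{sec:Induced} and their densities appear in \cite{Gri12,BG19,Gri25}. Passing to the complement of a sumset is a standard device, and comparing a correlation with an almost periodic function goes back at least to F{\o}lner \cite{Fol54}. For the trivial character, Lemma \ref{lem:Extreme} is the usual characterization of ergodicity, stated for means; cf.~\cite{BF19}. Lemma \ref{lem:Unique} is classical (cf.~\cite{God48}), and we prove it by the compact operator method of Peter--Weyl and Koopman--von Neumann. Our contribution is the shorter route from these facts to the theorem.

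\subsection{Background}
Besides basic measure theory (including the Riesz representation and Radon--Nikodym theorems) and basic Hilbert space theory, we use three textbook facts. See \cite[Chapter 1]{Rud62} for the first two and \cite[\S\S3.3--3.4]{Ped89} for the third.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Dense} The characters span a uniformly dense subspace of $C(b\Gamma)$, and nontrivial characters have Haar integral $0$.
\item\label{F:Convolution} For bounded Borel functions $f,g$ on $b\Gamma$, the convolution $f*g(x):=\int f(y)g(x-y)\,d\mu(y)$ is continuous, and
\[
\int\chi\cdot(f*g)\,d\mu=\int\chi f\,d\mu\int\chi g\,d\mu\qquad\text{for all }\chi\in\widehat\Gamma.
\]
Given $\varepsilon>0$, we have $\|\mu(N)^{-1}1_N*f-f\|_{L^1(\mu)}<\varepsilon$ for all sufficiently small open neighborhoods $N$ of $0$.
\item\label{F:Spectral} Let $Q$ be a bounded positive operator on a Hilbert space. If the sums $\sum_i\langle Qe_i,e_i\rangle$ over finite orthonormal sets $\{e_i\}$ are bounded, then $Q$ is compact. In that case the closure of its range is an orthogonal sum of finite-dimensional eigenspaces of $Q$.
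\end{enumerate}

\section{From means to measures}\label{sec:Measures}

In this section we state the general form of Theorem \ref{th:Main} and derive it from one lemma on correlations.

\subsection{Matrix coefficients and FS-means}
A \emph{matrix coefficient} is a function $u(t)=\langle v,U_tw\rangle$ on $\Gamma$, where $U$ is a unitary action of $\Gamma$ on a Hilbert space containing $v$ and $w$. Inner products are linear in the first variable. The set $\mathcal B(\Gamma)$ of matrix coefficients contains the characters. It is closed under linear combinations, products, and complex conjugation, as one sees by forming direct sums, tensor products, and conjugates of actions.

A mean $\eta$ is an \emph{FS-mean} if $\eta(u)=\langle v,Pw\rangle$ for all $U,v,w$ as above, where $P$ is the orthogonal projection onto the $U$-invariant vectors. Since $u_s(t)=\langle v,U_tU_{-s}w\rangle$ and $PU_{-s}=P$, every FS-mean satisfies
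\begin{equation}\label{eq:Inv}
\eta(u_s)=\eta(u)\qquad\text{for all }u\in\mathcal B(\Gamma),\ s\in\Gamma.
\end{equation}
Invariant means satisfy (\ref{eq:Inv}) by definition.

\begin{theorem}\label{th:General}
The conclusion of Theorem \ref{th:Main} holds for every extreme invariant mean $\nu$ and every mean $\eta$ satisfying \textup{(\ref{eq:Inv})}. Moreover, $\tilde B$ may be taken compact.
\end{theorem}

We fix such $\nu$ and $\eta$ for the rest of the article.

\subsection{The measure induced by a set}\label{sec:Induced}
For a character $\chi$, (\ref{eq:Inv}) gives $\eta(\chi)=\overline{\chi(s)}\eta(\chi)$ for all $s$, so $\eta(\chi)=0$ unless $\chi$ is trivial. By \ref{F:Dense},
\begin{equation}\label{eq:Haar}
\eta(h)=\int h\,d\mu\qquad\text{for all }h\in C(b\Gamma).
\end{equation}
For $S\subseteq\Gamma$, let $\eta_S$ be the positive Radon measure on $b\Gamma$ defined by
\[
\int h\,d\eta_S=\eta(1_Sh)\qquad\text{for all }h\in C(b\Gamma).
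\]
Then (\ref{eq:Haar}) implies
\begin{equation}\label{eq:Sum}
\eta_S+\eta_{\Gamma\setminus S}=\mu,
\end{equation}
so $\eta_S$ has a Borel density $b\Gamma\to[0,1]$ with respect to $\mu$. Furthermore,
\begin{equation}\label{eq:Compact}
\eta_S(V)\geq\eta(S\cap V)\quad\text{for compact $V$, with equality for clopen $V$.}
\end{equation}
Indeed, $\eta_S(V)$ is the infimum of $\eta(1_Sh)$ over continuous $h\geq1_V$, and for clopen $V$ we may take $h=1_V$.

The support $\supp\eta_S$ is the complement of the union of all open $\eta_S$-null sets. It is compact, and it has full $\eta_S$-measure by inner regularity. Everything in this subsection applies to $\nu$ as well.

\subsection{Correlations}
The next lemma says that a correlation on $\Gamma$ can be computed on $b\Gamma$, up to an error which $\eta$ does not detect. Its proof occupies \S\ref{sec:Correlation}.

\begin{lemma}\label{lem:Correlation}
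Let $A,C\subseteq\Gamma$, and let $f,k:b\Gamma\to[0,1]$ be densities of $\nu_A$ and $\nu_C$. Define
\[
\phi(t):=\nu((A+t)\cap C)\quad(t\in\Gamma),\qquad
\psi(t):=\int f_t\,k\,d\mu\quad(t\in b\Gamma).
\]
Then $\psi$ is continuous and $\eta(|\phi-\psi|)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:General}]
Put $C:=\Gamma\setminus(A+B)$, and let $f,k,\phi,\psi$ be as in Lemma \ref{lem:Correlation}.

\smallskip\noindent\emph{The set $\tilde B$.}
Let $\tilde B:=\supp\eta_B$. If $t\in B$, then $A+t$ is disjoint from $C$, so $\phi(t)=0$. By Lemma \ref{lem:Correlation},
\begin{equation}\label{eq:Zero}
\int\psi\,d\eta_B=\eta(1_B\psi)=\eta(1_B\phi)=0.
\end{equation}
As $\psi$ is continuous and nonnegative, it vanishes on $\tilde B$. Write $E:=\{f>0\}$. Since $\psi(b)=\int f(x)k(x+b)\,d\mu(x)$, every $b\in\tilde B$ satisfies
\begin{equation}\label{eq:Disjoint}
1_E(x)+k(x+b)\leq1\qquad\text{for $\mu$-almost every }x.
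\end{equation}

\smallskip\noindent\emph{The set $\tilde A$.}
By \ref{F:Convolution}, there are functions $p_n=\mu(N_n)^{-1}1_{N_n}$ with
\[
\|p_n*1_E-1_E\|_{L^1(\mu)}<2^{-n}\quad\text{and}\quad\|p_n*k-k\|_{L^1(\mu)}<2^{-n}.
\]
The errors are summable, so $p_n*1_E\to1_E$ and $p_n*k\to k$ $\mu$-almost everywhere. The measure $d\nu_A=f\,d\mu$ is concentrated on $E$, so the Borel set
\[
\{a\in\supp\nu_A: p_n*1_E(a)\to1\}
\]
has full $\nu_A$-measure. By inner regularity it contains an $F_\sigma$ set $\tilde A$ of full $\nu_A$-measure.

\smallskip\noindent\emph{The sumset.}
Let $W:=\tilde A+\tilde B$. Convolving (\ref{eq:Disjoint}) with $p_n$ removes the exceptional null set:
\[
p_n*1_E(a)+p_n*k(a+b)\leq1\qquad\text{for all }a\in b\Gamma,\ b\in\tilde B.
\]
Taking $a\in\tilde A$, we see that $p_n*k\to0$ at every point of $W$. Hence $k=0$ $\mu$-almost everywhere on $W$, which is to say
\begin{equation}\label{eq:Null}
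\nu_C(W)=0.
\end{equation}
By (\ref{eq:Sum}) and (\ref{eq:Null}),
\[
\mu(W)=\nu_{A+B}(W)\leq\nu_{A+B}(b\Gamma)=\nu(A+B),
\]
which is (\ref{eq:Main}). For compact $V\subseteq W$, (\ref{eq:Compact}) and (\ref{eq:Null}) give $\nu(C\cap V)\leq\nu_C(V)=0$, which is \ref{item:Contained}.

\smallskip\noindent\emph{The summands.}
For compact $V\subseteq b\Gamma$, (\ref{eq:Sum}) and (\ref{eq:Compact}) give
\[
\mu(\tilde A\cap V)\geq\nu_A(\tilde A\cap V)=\nu_A(V)\geq\nu(A\cap V).
\]
In particular $\mu(\tilde A)\geq\nu(A)$. If $V$ is clopen and $\nu(A\cap V)=0$, then $V$ is an open $\nu_A$-null set by (\ref{eq:Compact}), so it is disjoint from $\tilde A\subseteq\supp\nu_A$. The same arguments apply to $\tilde B$ and $\eta_B$. This proves \ref{item:Compact} and \ref{item:Clopen}.
\end{proof}

\section{Proof of Lemma \ref{lem:Correlation}}\label{sec:Correlation}

We compute the Fourier coefficients of a correlation, and then show that they determine it up to an $\eta$-null function.

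\subsection{Ergodicity}
For $g,h\in\ell^\infty(\Gamma)$, put
\[
R_{g,h}(t):=\nu(g_th).
\]
This is a matrix coefficient. Indeed, translation preserves the positive semidefinite form $\langle g,h\rangle:=\nu(g\bar h)$, so it induces a unitary action $U$ on the associated Hilbert space, and $R_{g,h}(t)=\langle h,U_t\bar g\rangle$.

\begin{lemma}\label{lem:Extreme}
For all $g,h\in\ell^\infty(\Gamma)$ and $\chi\in\widehat\Gamma$,
\[
\eta(\chi R_{g,h})=\nu(g\bar\chi)\,\nu(h\chi).
\]
\end{lemma}

\begin{proof}
Since $\chi(t)=\overline{\chi(x-t)}\chi(x)$, we have $\chi R_{g,h}=R_{g\bar\chi,h\chi}$, so we may assume $\chi=1$. Both sides are linear in $g$, and the functions with values in $[\frac13,\frac23]$ span $\ell^\infty(\Gamma)$, so we may assume $g$ is such a function. Let $c:=\nu(g)$, and define
\[
m(h):=\frac{\eta(R_{g,h})}{c},\qquad m'(h):=\frac{\eta(R_{1-g,h})}{1-c}.
\]
These functionals are positive, and they are means because $R_{g,1}\equiv c$ and $R_{1-g,1}\equiv1-c$. Invariance of $\nu$ gives $R_{g,h_s}=(R_{g,h})_s$, so $m$ is invariant by (\ref{eq:Inv}), and likewise $m'$. Finally $R_{1,h}\equiv\nu(h)$, so $cm+(1-c)m'=\nu$. Since $\nu$ is extreme, $m=\nu$. Thus $\eta(R_{g,h})=\nu(g)\nu(h)$.
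\end{proof}

\subsection{Uniqueness of Fourier coefficients}

\begin{lemma}\label{lem:Unique}
If $u\in\mathcal B(\Gamma)$ and $\eta(\chi u)=0$ for all $\chi\in\widehat\Gamma$, then $\eta(|u|^2)=0$.
\end{lemma}

\begin{proof}
Write $u(t)=\langle v,U_tw\rangle$, where $U$ acts on $\mathcal H$. For $x\in\mathcal H$ let $Tx$ be the function $t\mapsto\langle x,U_tw\rangle$, so that $u=Tv$. Define a bounded positive operator $Q$ on $\mathcal H$ by
\[
\langle Qx,y\rangle=\eta\bigl(Tx\cdot\overline{Ty}\bigr).
\]
We have $TU_sx=(Tx)_s$ and $Tx\cdot\overline{Ty}\in\mathcal B(\Gamma)$, so (\ref{eq:Inv}) gives $\langle QU_sx,U_sy\rangle=\langle Qx,y\rangle$. Hence $Q$ commutes with every $U_s$. For orthonormal $e_1,\dots,e_n$, Bessel's inequality gives
\[
\sum_{i}\langle Qe_i,e_i\rangle=\eta\Bigl(\sum_i|Te_i|^2\Bigr)\leq\|w\|^2.
\]
By \ref{F:Spectral}, the closure of the range of $Q$ is an orthogonal sum of finite-dimensional eigenspaces of $Q$. On each of these the $U_s$ act as commuting unitary matrices, which can be diagonalized simultaneously. So the closure of the range has an orthonormal basis of vectors $e$, each satisfying $U_se=\chi(s)e$ for some character $\chi$ and all $s$. For such a vector $Te=\langle e,w\rangle\bar\chi$, and therefore
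\[
\langle Qv,e\rangle=\langle w,e\rangle\,\eta(\chi u)=0.
\]
It follows that $Qv=0$, so $\eta(|u|^2)=\langle Qv,v\rangle=0$.
\end{proof}

\subsection{Comparing the two correlations}

\begin{proof}[Proof of Lemma \ref{lem:Correlation}]
The function $\psi$ is the convolution of $k$ with $x\mapsto f(-x)$, so it is continuous. Note that $\phi=R_{1_A,1_C}$. For each $\chi\in\widehat\Gamma$,
\begin{align*}
\eta(\chi\psi)&=\int\chi\psi\,d\mu&&\text{by (\ref{eq:Haar})}\\
&=\int\bar\chi f\,d\mu\int\chi k\,d\mu&&\text{by \ref{F:Convolution}}\\
&=\nu(1_A\bar\chi)\,\nu(1_C\chi)&&\text{by the definition of $f$ and $k$}\\
&=\eta(\chi\phi)&&\text{by Lemma \ref{lem:Extreme}.}
\end{align*}
On $\Gamma$, the function $\psi(t)=\langle k,f_t\rangle_{L^2(\mu)}$ is a matrix coefficient of the translation action on $L^2(\mu)$. So Lemma \ref{lem:Unique} applies to $\phi-\psi$, and Cauchy--Schwarz yields $\eta(|\phi-\psi|)^2\leq\eta(|\phi-\psi|^2)=0$.
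\end{proof}

This completes the proof of Theorems \ref{th:General} and \ref{th:Main}.

\section{Two complements}

Nothing above depends on this section. We keep the notation from the proof of Theorem \ref{th:General}.

\subsection{Level sets of convolutions}
The assertions about level sets in \cite[Lemma 3.14]{Gri25} also follow from (\ref{eq:Zero}). Let $g:b\Gamma\to[0,1]$ be a density of $\eta_B$, and let $h:=f*g$. Fubini's theorem on $b\Gamma$ gives
\[
\nu(h1_C)=\int hk\,d\mu=\int\psi g\,d\mu=0.
\]
Thus $\nu(h1_{A+B})=\nu(h)$, and (\ref{eq:Null}) holds with $\{h>0\}$ in place of $W$. As before, we get $\nu(A+B)\geq\mu(\{h>0\})$, and $V\cap\Gamma\subset_\nu A+B$ for every compact $V\subseteq\{h>0\}$. In particular we may take $V=\{h\geq\delta\}$ for any $\delta>0$.

\subsection{Choosing the summands separately}
The set $\tilde B$ depends only on $B$ and $\eta$. A small change makes $\tilde A$ depend only on $A$ and $\nu$, so that one choice serves for every $B$ and $\eta$.

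Choose the neighborhoods $N_n$ to be symmetric, and require only that $\|p_n*1_E-1_E\|_{L^1(\mu)}<2^{-n}$. Then $q_n:=p_n*p_n$ satisfies $\|q_n*1_E-1_E\|_{L^1(\mu)}<2^{1-n}$, so we may define $\tilde A$ using $q_n$ in place of $p_n$. As before, $q_n*k\to0$ at every point of $W=\tilde A+\tilde B$. Put $r:=k1_W$. By Cauchy--Schwarz, the symmetry of $p_n$, and dominated convergence,
\begin{align*}
\nu_C(W)^2=\Bigl(\int p_n*r\,d\mu\Bigr)^2&\leq\int(p_n*r)^2\,d\mu\\
&=\int r\cdot(q_n*r)\,d\mu\leq\int_Wq_n*k\,d\mu\longrightarrow0.
\end{align*}
So (\ref{eq:Null}) still holds, and the rest of the proof is unchanged.

\end{document}
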